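\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}

\begin{document}
\title[Positivity of Resonance Chains]{On Resonance Chains in Linear Inviscid
  Damping: A Proof by Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider Deng and Zillinger's model for the linearized Euler equations near
  the shear flow $y+c\sin(y)$ on $\T_L\times\R$, and give a short proof of their
  theorem that it is stable for small $cL$ and exponentially unstable for large
  $cL$. The main observation is that, after dividing the vorticity by $\sin(y)$,
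  the resonance chain is a nonnegative function of frequency. Two monotonicity
  inequalities then replace the summation over Duhamel paths. We obtain growth
  at all times and need no upper bound on $L$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns the long-time behavior of solutions of
\begin{align}
  \label{eq:model}
  \p_t\omega+y\p_x\omega-c\sin(y)\p_x\Delta^{-1}\omega=0,
  \qquad \omega|_{t=0}=\omega_0,
\end{align}
on $\T_L\times\R$, where $c>0$. Deng and Zillinger \cite{DZ} proposed this
equation as a model for the linearized 2D Euler equations near a sinusoidal
perturbation of Couette flow.

For $c=0$ the profile
\begin{align*}
  W(t,x,y):=\omega(t,x+ty,y)
\end{align*}
is independent of time, and the non-shear part of the velocity decays. This
linear inviscid damping persists for monotone flows under a smallness condition
\cite{Z} or a spectral condition \cite{WZZ}. It is shown in \cite{DZ} that
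monotonicity alone is not enough: on a long torus each frequency $\eta$ in $y$,
at its resonant time, excites the frequency $\eta+1$ with a larger amplitude. The
same chain had been found by Lithwick \cite[Section 5.1]{L}, who computed its
amplification factor formally and confirmed it numerically.

The proof in \cite{DZ} expands the solution in a Duhamel series indexed by
lattice paths, sorts the paths by their number of resonances, and shows that one
path dominates on each resonant time interval. Our aim is to avoid this expansion
altogether. We denote by $\tilde W(t,k,\eta)$ the Fourier transform of $W$ and by
$\kappa$ the smallest positive frequency in $x$, so that $k\in\kappa\Z$. Thus
$\kappa=2\pi/L$ or $\kappa=1/L$, according to the normalization of $\T_L$; our
result covers both. We also write
\begin{align*}
  \|W\|_{\mathcal G_{1,C}}^2=\sum_k\int_\R e^{C|\eta|}|\tilde W(k,\eta)|^2\,d\eta .
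\end{align*}

\begin{thm}
  \label{thm:main}
  The solutions of \eqref{eq:model} have the following properties.
  \begin{enumerate}
  \item If $\pi c<\kappa$, then for every $s\geq0$ there is $C_s$ such that
    \begin{align*}
      \|W(t)\|_{H^s}\leq C_s\|\omega_0\|_{H^s}\quad\text{for all } t\geq0.
    \end{align*}
  \item If $C>0$ and $\|\omega_0\|_{\mathcal G_{1,C}}<\infty$, then
    $\|W(t)\|_{\mathcal G_{1,C}}<\infty$ for all $t\geq0$. The bound is uniform
    in $t$ if $e^{C/2}\pi c<\kappa$.
  \item If $\kappa\leq c\leq\frac1{10}$, then there are a real, smooth
    $\omega_0$ with compactly supported Fourier transform, a frequency $k>0$ and
    $d>1$ such that
    \begin{align*}
      |\tilde W(t,k,\eta)|\geq d^{\,t}
      \quad\text{for all } t\geq0 \text{ and } kt\leq\eta\leq kt+\tfrac12 .
    \end{align*}
  \end{enumerate}
\end{thm}

This contains \cite[Theorem 1]{DZ}. There, too, the estimates concern the
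profile $W$, whose Fourier transform is again called $\omega$ (in fixed
coordinates $H^s$ norms with $s>0$ grow even for $c=0$). In either normalization
the stability hypothesis $cL<\frac1{2\pi}$ of \cite{DZ} gives
$\pi c<\frac1{2L}<\kappa$, and the instability hypothesis $c\pi L>20$ gives
$\kappa\leq\frac{2\pi}L<\frac{\pi^2}{10}c<c$. The further assumption
$\pi c^2L<1$ and the loss $C_0$ in the Gevrey parameter are not needed. Since the
lower bound in (3) holds on an interval of frequencies, both the vorticity and
the vertical velocity grow exponentially in $L^2$.

For related flows, instability can also be proved by constructing solutions of
Rayleigh's equation, see \cite{Lin,LL} and the simplified argument in \cite{KO}.
Closer to the present setting, Li, Masmoudi and Zhao \cite{LMZ} obtain growth for
a Gaussian perturbation of Couette flow by propagating lower bounds from low to
high frequencies. We use none of these results. The Fourier formulation and the
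idea of following the chain one link at a time are taken from \cite{L,DZ}. Our
unknown is essentially the vertical displacement of fluid particles, a classical
variable in this subject (see e.g.\ \cite{H}), and truncation by the positive
part is a standard way to prove a sign condition. What we add is the positivity
of this unknown in frequency space and the comparison argument built on it.

The remaining sections have the following content:
\begin{itemize}
\item Section \ref{sec:stability} derives the equation in Fourier variables and
  proves (1) and (2) by absorbing a single pointwise inequality.
\item Section \ref{sec:instability} constructs a nonnegative resonance chain and
  proves (3).
\end{itemize}

\section{Well-posedness and Stability for Short Tori}
\label{sec:stability}

The profile solves $\p_tW=c\sin(y)\p_x(\p_x^2+(\p_y-t\p_x)^2)^{-1}W$.
Multiplication by $\sin(y)$ acts on Fourier transforms as
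$f\mapsto\frac1{2i}(f(\eta-1)-f(\eta+1))$. Hence
\begin{align}
  \label{eq:fourier}
  \begin{split}
  \p_t\tilde W(t,k,\eta)&=(a\tilde W)(t,k,\eta+1)-(a\tilde W)(t,k,\eta-1),\\
  a(t,k,\eta)&:=\frac c2\,\frac{k}{k^2+(\eta-kt)^2},
  \end{split}
\end{align}
with $a=0$ for $k=0$. Let $\rho>0$ be a continuous weight satisfying
$\rho(k,\eta\pm1)\leq\theta\rho(k,\eta)$ for some constant $\theta$, and let
$L^2_\rho$ be the space with norm
$\|f\|_\rho=\|\rho f\|_{L^2(\kappa\Z\times\R)}$. The shifts
$\eta\mapsto\eta\pm1$ have norm at most $\theta$ on $L^2_\rho$.

\begin{lem}
  \label{lem:wp}
  For data in $L^2_\rho$, equation \eqref{eq:fourier} has a unique solution in
  $C^1([0,\infty);L^2_\rho)$. For fixed $k$ the same is true with $L^2_\rho$
  replaced by the space $C_b(\R)$ of bounded continuous functions, or by
  $C_b(\R)\cap L^2(\R)$.
\end{lem}

\begin{proof}
  We have $|a|,|\p_ta|\leq\frac c{2\kappa}$. In each of these Banach spaces
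  \eqref{eq:fourier} is therefore a linear ODE whose coefficient is a bounded
  operator depending continuously on $t$.
\end{proof}

As in \cite[Section 2]{DZ}, stability comes from the smallness of the time
integral of $a$. It suffices to use this once, without iterating.

\begin{thm}[Stability]
  \label{thm:stability}
  If $\theta\pi c<\kappa$, then for all $t\geq0$
  \begin{align*}
    \|\tilde W(t)\|_\rho\leq\frac{1}{1-\theta\pi c/\kappa}\,\|\tilde W(0)\|_\rho .
  \end{align*}
\end{thm}

\begin{proof}
  Fix $T>0$ and set $M=|\tilde W(0)|+\int_0^T|\p_t\tilde W|\,dt$. By Lemma
  \ref{lem:wp} we have $M\in L^2_\rho$, and clearly $|\tilde W(t)|\leq M$ for
  $0\leq t\leq T$. Since $\int_\R|a|\,dt\leq\frac{\pi c}{2\kappa}$, equation
  \eqref{eq:fourier} gives
  \begin{align*}
    M(k,\eta)\leq|\tilde W(0,k,\eta)|
    +\frac{\pi c}{2\kappa}\bigl(M(k,\eta+1)+M(k,\eta-1)\bigr).
  \end{align*}
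  Thus $\|M\|_\rho\leq\|\tilde W(0)\|_\rho+\frac{\theta\pi c}{\kappa}\|M\|_\rho$,
  and we absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
  For (1), apply Theorem \ref{thm:stability} with $\rho=(A+|k|+|\eta|)^s$ and
  $\theta=(1+1/A)^s$, where $A\geq 1$ is so large that $\theta\pi c<\kappa$. This
  weight defines a norm equivalent to that of $H^s$. For (2), apply Lemma
  \ref{lem:wp} and Theorem \ref{thm:stability} with $\rho=e^{C|\eta|/2}$ and
  $\theta=e^{C/2}$.
\end{proof}

\section{Instability for Long Tori and Positivity}
\label{sec:instability}

We now fix $k>0$ and put $\tau=kt$ and
$w(\tau,\eta)=e^{i\pi\eta}\tilde W(t,k,\eta)$. The phase factor reverses the sign
of both terms on the right of \eqref{eq:fourier}, so that
\begin{align}
  \label{eq:w}
  \p_\tau w(\eta)=b(\tau-\eta+1)\,w(\eta-1)-b(\tau-\eta-1)\,w(\eta+1),
\end{align}
where
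\begin{align*}
  b(\sigma):=\frac c2\,\frac1{k^2+\sigma^2},\qquad
  B(\sigma):=\int_{-\infty}^\sigma b,\qquad
  r:=\int_\R b=\frac{\pi c}{2k}.
\end{align*}
Since $b$ is even and $b(\sigma)\leq\frac{c}{2\sigma^2}$, we have
\begin{align}
  \label{eq:tails}
  B(-1)\leq\frac c2,\qquad B(0)=\frac r2,\qquad
  B(\tfrac14)\geq r-2c,\qquad \int_{-1/2}^{1/2}b\geq r-2c.
\end{align}
Moreover $b=r\Pi_k$, where $\Pi_k(\sigma)=\frac1\pi\frac k{k^2+\sigma^2}$ is the
Poisson kernel. From $\Pi_k*\Pi_k=\Pi_{2k}$ we get
\begin{align}
  \label{eq:loop}
  \int_\R b(\sigma)B(\sigma-1)\,d\sigma=\int_{-\infty}^{-1}b*b
  =r^2\int_{-\infty}^{-1}\Pi_{2k}\leq r^2\,\frac{2k}{\pi}=rc .
\end{align}

A resonance changes the two neighbors of a mode by opposite amounts, so one
cannot expect $w$ to keep a sign. We look for it in the form
\begin{align}
  \label{eq:ansatz}
  w(\tau,\eta)=Z(\tau,\eta-1)-Z(\tau,\eta+1),
\end{align}
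which amounts to factoring out $\sin(y)$. This $w$ solves \eqref{eq:w} whenever
\begin{align}
  \label{eq:Z}
  \p_\tau Z(\eta)=b(\tau-\eta)\bigl(Z(\eta-1)-Z(\eta+1)\bigr).
\end{align}
The two terms in \eqref{eq:Z} have different roles:
\begin{itemize}
\item The gain from $\eta-1$ builds the chain. It has total strength $r$ and acts
  mostly near $\tau=\eta$.
\item The loss to $\eta+1$ is weak, because $Z(\eta+1)$ is only created near
  $\tau=\eta+1$, when $b(\tau-\eta)$ is already small. Its relative size is
  bounded by the integral \eqref{eq:loop}.
\end{itemize}

\begin{thm}[Instability]
  \label{thm:instability}
  Suppose that $rc\leq\frac12$ and $q:=(1-rc)(r-2c)>1$. Then there is
  $w_0\in C_c^\infty(\R)$ such that the solution of \eqref{eq:w} with
  $w|_{\tau=0}=w_0$ satisfies
  \begin{align*}
    w(\tau,\eta)\geq q^\tau
    \quad\text{for all }\tau\geq0\text{ and }\tau\leq\eta\leq\tau+\tfrac12 .
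  \end{align*}
\end{thm}

\begin{proof}
  Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,-\frac12]$
  and $\chi=0$ on $[-\frac14,\infty)$. For $\eta\leq-\frac14$ we have
  $B(-\eta)\geq r-2c\geq q>1$ by \eqref{eq:tails}. Hence
  \begin{align}
    \label{eq:chi}
    \chi(\eta)\leq B(-\eta)\chi(\eta-1)\quad\text{for all }\eta\in\R.
  \end{align}

  \emph{Positivity.} Let $Z$ solve \eqref{eq:Z} with $Z|_{\tau=0}=\chi$, but with
  $Z$ replaced by $Z_+=\max(Z,0)$ on the right-hand side. This is a globally
  Lipschitz ODE in $C_b(\R;\R)$, so $Z$ exists for all $\tau\geq0$. Define the
  accumulated gain
  \begin{align*}
    P(\tau,\eta)=\chi(\eta)+\int_0^\tau b(\sigma-\eta)Z_+(\sigma,\eta-1)\,d\sigma .
  \end{align*}
  It is nondecreasing in $\tau$, and $P\geq\chi\geq0$ and $P\geq Z_+$. Together
  with \eqref{eq:chi}, this yields
  \begin{align}
    \label{eq:upper}
    P(\tau,\eta)\leq\Bigl(B(-\eta)+\int_0^\tau b(\sigma-\eta)\,d\sigma\Bigr)P(\tau,\eta-1)
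    =B(\tau-\eta)P(\tau,\eta-1).
  \end{align}
  In particular $Z_+(\sigma,\eta+1)\leq B(\sigma-\eta-1)P(\tau,\eta)$ for
  $0\leq\sigma\leq\tau$. By \eqref{eq:loop} it follows that
  \begin{align}
    \label{eq:lower}
    Z(\tau,\eta)=P(\tau,\eta)-\int_0^\tau b(\sigma-\eta)Z_+(\sigma,\eta+1)\,d\sigma
    \geq(1-rc)P(\tau,\eta).
  \end{align}
  So $Z\geq0$, and $Z$ solves \eqref{eq:Z} itself. By the uniqueness in Lemma
  \ref{lem:wp}, \eqref{eq:ansatz} is the solution of \eqref{eq:w} with datum
  $\chi(\eta-1)-\chi(\eta+1)\in C_c^\infty(\R)$.

  \emph{Growth.} Extend $P$ by $P(\tau,\eta)=\chi(\eta)$ for $\tau<0$, and let
  $p(\eta)=P(\eta+\frac12,\eta)$. Then $p$ is continuous and $p=1$ on
  $(-\infty,-\frac12]$. For $\eta>-\frac12$ we keep only the times
  $\sigma\geq\max(0,\eta-\frac12)$ in the integral defining $p(\eta)$. At these
  times $Z(\sigma,\eta-1)\geq(1-rc)p(\eta-1)$ by \eqref{eq:lower} and the
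  monotonicity of $P$, so
  \begin{align*}
    p(\eta)\geq(1-rc)\,p(\eta-1)\int_{\max(-\eta,-1/2)}^{1/2}b .
  \end{align*}
  By induction $p>0$ everywhere, and by \eqref{eq:tails} we have
  $p(\eta)\geq q\,p(\eta-1)$ for $\eta\geq\frac12$. Therefore
  $p(\eta-1)\geq\delta q^\eta$ for all $\eta\geq0$, where
  $\delta=\min_{0\leq\eta\leq3/2}q^{-\eta}p(\eta-1)>0$.

  \emph{Return to $w$.} Let $0\leq\tau\leq\eta\leq\tau+\frac12$. Applying
  \eqref{eq:upper} twice and then \eqref{eq:tails} gives
  \begin{align*}
    Z(\tau,\eta+1)\leq B(-1)B(0)P(\tau,\eta-1)\leq\tfrac14rc\,P(\tau,\eta-1).
  \end{align*}
  With \eqref{eq:ansatz}, \eqref{eq:lower} and $\tau\geq\eta-\frac12$ we conclude
  that
  \begin{align*}
    w(\tau,\eta)\geq\bigl(1-\tfrac54rc\bigr)P(\tau,\eta-1)
    \geq\tfrac38\,p(\eta-1)\geq\tfrac38\,\delta q^\tau .
  \end{align*}
  Multiplying the datum by $\frac8{3\delta}$ finishes the proof.
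\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
  Let $k$ be the largest multiple of $\kappa$ not exceeding $c$. Then
  $\frac c2<k\leq c$, so $r\in[\frac\pi2,\pi)\subset[\frac32,4]$. Since
  $c\leq\frac1{10}$, we get $rc\leq\frac25$ and
  \begin{align*}
    q\geq\Bigl(1-\frac r{10}\Bigr)\Bigl(r-\frac15\Bigr)>1.1,
  \end{align*}
  as this concave function of $r$ equals $1.105$ at $r=\frac32$ and $2.28$ at
  $r=4$. With $w_0$ from Theorem \ref{thm:instability}, set
  $\tilde\omega_0(k,\eta)=e^{-i\pi\eta}w_0(\eta)$ and
  $\tilde\omega_0(-k,\eta)=\overline{\tilde\omega_0(k,-\eta)}$, and let all other
  modes vanish. Then $\omega_0$ is real and smooth, its Fourier transform is
  compactly supported, and $|\tilde W(t,k,\eta)|=|w(kt,\eta)|$. The claim follows
  with $d=q^k$.
\end{proof}

\begin{rem}
  Under the hypotheses $c<\frac1{10}$, $c\pi L>20$ and $\pi c^2L<1$ of \cite{DZ},
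  Theorem \ref{thm:instability} also applies to the lowest frequency $k=\kappa$.
  If $\kappa=2\pi/L$, then $r>\frac32$ and $rc<\frac1{10}$, so $q>1$. If
  $\kappa=1/L$, then $r>10$ and $rc<\frac12$, so $q>\frac r5=\frac\pi{10}cL$,
  which is the growth factor per link stated in \cite[Section 3]{DZ}.
\end{rem}

For fixed $r>1$ the hypotheses of Theorem \ref{thm:instability} hold once $c$ is
small, and $q\to r$ as $c\to0$. The argument therefore reaches, from the unstable
side, the threshold $r=1$ and the amplification factor $r$ predicted in \cite{L}.
It does so for explicit data: we do not treat the class of data with one dominant
mode considered in \cite[Section 3]{DZ}, which is not needed for
\cite[Theorem 1]{DZ}. Finally, as in \cite{DZ}, all statements concern the model
\eqref{eq:model}, in which the transport by $c\sin(y)\p_x$ is omitted.

\end{document}
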